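\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\lcs}{LCS}
\DeclareMathOperator{\ed}{ED}
\DeclareMathOperator{\bm}{BestMatch}
\DeclareMathOperator{\tworun}{TwoRun}
\DeclareMathOperator{\approxed}{ApproxED}

\title{A Short Proof of Improved Approximation for\\ Longest Common Subsequence over Small Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an alphabet of size $k$, matching copies of a single symbol gives a $1/k$ approximation for the Longest Common Subsequence (LCS) problem. Akmal and Vassilevska Williams [ICALP 2021], extending the binary result of Rubinstein and Song [SODA 2020], proved that for strings of equal length a $1/k+\eps$ approximation can be found in truly subquadratic, and even near-linear, time. Both proofs reduce the problem to approximate edit distance through a long case analysis of symbol frequencies.

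We give a short proof that treats all $k\ge 2$ at once and replaces the case analysis with one counting argument. Either a common subsequence with two runs already beats the ratio $1/k$, or the inputs have long prefixes or long suffixes that are close in edit distance. As before, the only outside ingredient is a constant-factor approximation for edit distance. If its ratio is $c$, we obtain $\eps=1/(60ck^2)$.
\end{abstract}

\section{Introduction}

Comparing two sequences is a basic task in text processing and computational biology. The \emph{longest common subsequence (LCS)} measures how many letters two strings share in order, and the \emph{edit distance} measures how many edits separate them. Dynamic programming computes both in $O(n^2)$ time on strings of length $n$. The Strong Exponential Time Hypothesis rules out an exact LCS algorithm that is truly subquadratic, meaning that it runs in $O(n^{2-\delta})$ time for a constant $\delta>0$ \cite{ABW15,BK15}.

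Edit distance becomes much easier once approximation is allowed. A constant factor is achievable in truly subquadratic time \cite{CDGKS18}, and indeed in $O(n^{1+\eta})$ time for any constant $\eta>0$ \cite{AN20}. An almost-linear time approximation scheme was announced recently \cite{OpenAI26}. These guarantees do not transfer directly to LCS: when the LCS has length $o(n)$, the error they allow exceeds the entire answer. For LCS itself, Mao and Rubinstein \cite{MR26} give an approximation scheme, but its running time of $n^2/2^{\log^{\Omega(1)}n}$ is not truly subquadratic.

Over an alphabet of size $k$, the best unary common subsequence is a $1/k$ approximation. Rubinstein and Song \cite{RS20} were the first to beat this ratio in truly subquadratic time, for binary strings of equal length. They reduce to approximate edit distance by distinguishing six cases, with further subcases, according to the symbol frequencies at the ends of the inputs. Akmal and Vassilevska Williams \cite{AV21} (see also \cite{Akmal21}) extended the result to every constant $k$. They dispose of balanced inputs, select a binary subalphabet on which both inputs remain imbalanced, and then adapt the six cases to the two restricted strings, whose lengths may differ.

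The same paper gives an averaging reduction from $k$ symbols to two for inputs of arbitrary lengths. He and Li \cite{HL23} later solved that binary problem, and so removed the equal-length hypothesis for every $k$. This second route to the equal-length theorem is longer than the first, since it uses the Rubinstein--Song algorithm as a subroutine together with a structure lemma from the theory of deletion codes \cite{GHL21}.

\paragraph*{Our results.}
We give a short proof of the equal-length theorem of Akmal and Vassilevska Williams, in the following explicit form.

\begin{theorem}\label{thm:main}
For every $\eta>0$ there is a constant $c\ge1$ such that the following holds for every fixed $k\ge2$. Given strings $A$ and $B$ of length $n$ over an alphabet of size $k$, a randomized algorithm running in $O(n^{1+\eta})$ time returns a common subsequence which, with probability at least $2/3$, has length at least
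\[
\left(\frac1k+\frac1{60ck^2}\right)\lcs(A,B).
\]
\end{theorem}

Any $\eta<1$ gives \cite[Theorem 2]{AV21}, and small $\eta$ gives the near-linear running time noted there. As in that paper, randomness enters only through the edit distance algorithm. The output is always a common subsequence, so keeping the best of $O(\log n)$ runs gives success with high probability.

The candidate solutions we try are of two kinds, both due to Rubinstein and Song \cite{RS20}. One concatenates two unary subsequences, as in their Greedy routine and their Cases 5 and 6. The other applies edit distance to one end of the inputs and a unary matching to the rest, as in their Case 1(a). Our contribution is the analysis. In place of the symbol frequencies of the inputs, we track the letters that an optimal alignment leaves \emph{unmatched}. If $A$ has many of them early and $B$ has many of them late, then adding the lengths of three two-run subsequences shows that one of the three is long. Otherwise, because $A$ and $B$ have equally many unmatched letters, one end of the alignment has few in either string, and edit distance applies there. The argument needs no notion of balanced strings, no subalphabet, and no separate theorem for binary strings.

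Section~\ref{sec:tools} describes the subroutines. Section~\ref{sec:main} proves Theorem~\ref{thm:main} from the counting lemma, which is proved in Section~\ref{sec:exchange}.

\paragraph*{Preliminaries.}
The alphabet $\Sigma$ has size $k\ge2$. For a string $X$ we write $\sigma(X)$ for the number of copies of the symbol $\sigma$ in $X$, and $X[i..j]$ for the substring in positions $i$ through $j$. The string $\sigma^x$ consists of $x$ copies of $\sigma$. We write $\lcs(X,Y)$ for the length of a longest common subsequence, and $\ed(X,Y)$ for the least number of insertions and deletions that turn $X$ into $Y$. Allowing substitutions would change $\ed$ by a factor of at most $2$.

\section{Edit Distance \& Two-Run Subsequences}
\label{sec:tools}

We use one outside result, the black box on which \cite{RS20,AV21} also rest.

\begin{theorem}[\cite{AN20,CGKK18}]\label{thm:ed}
For every $\eta>0$ there are a constant $c\ge1$ and a randomized $O(h^{1+\eta})$ time algorithm that, given strings $X$ and $Y$ of length $h$, outputs a sequence of insertions and deletions turning $X$ into $Y$. With probability at least $2/3$, the sequence has at most $c\cdot\ed(X,Y)$ operations.
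\end{theorem}

Here \cite[Theorem 1.1]{AN20} supplies a constant-factor estimate of the distance, and \cite[Section 3]{CGKK18} converts any such estimator into an algorithm that outputs the edits. The conversion enlarges the constant and increases the time exponent by an arbitrarily small amount.\footnote{It also queries strings of different lengths. Padding the shorter one with a new symbol changes their distance by a factor of at most $2$.}

\begin{definition}[Subroutines]
Given strings $X$ and $Y$ of equal length:
\begin{itemize}
\item $\bm(X,Y)$ returns a longest common subsequence of the form $\alpha^x$.
\item $\tworun(X,Y)$ returns a longest common subsequence of the form $\alpha^x\beta^y$. We call such strings \emph{two-run}, and allow $\alpha=\beta$, $x=0$ and $y=0$.
\item $\approxed(X,Y)$ runs the algorithm of Theorem~\ref{thm:ed} and returns the letters of $X$ that are never deleted.
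\end{itemize}
\end{definition}

The first and third subroutines are from \cite{RS20}. Some symbol makes up a $1/k$ fraction of an LCS, so
\begin{equation}\label{eq:unary}
|\bm(X,Y)|\ge \lcs(X,Y)/k.
\end{equation}
Suppose that $X$ and $Y$ have length $h$ and $\lcs(X,Y)\ge h-t$. Then $\ed(X,Y)\le2t$. Exactly half the operations in any edit sequence from $X$ to $Y$ are deletions, so with probability at least $2/3$,
\begin{equation}\label{eq:ed}
|\approxed(X,Y)|\ge h-ct.
\end{equation}

Finally, $\tworun$ takes $O(kn)$ time on strings of length $n$. There are at most $n$ choices for a nonempty first run $\alpha^x$, and it is best to match it to the first $x$ copies of $\alpha$ in each string. For each $\beta$, the largest possible $y$ is then the smaller of the numbers of $\beta$'s in the two remaining suffixes. A table of symbol counts for all prefixes gives these numbers in constant time.

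\section{Beating the Unary Approximation}
\label{sec:main}

Let $A$ and $B$ have length $n$. The algorithm returns the longest of the following common subsequences.
\begin{enumerate}
\item The string $\tworun(A,B)$.
\item For each power of two $h\le n$: $\approxed$ of the length-$h$ prefixes of $A$ and $B$, followed by $\bm$ of the remaining parts.
\item For each power of two $h\le n$: $\approxed$ of the length-$h$ suffixes of $A$ and $B$, preceded by $\bm$ of the remaining parts.
\end{enumerate}

For the analysis, fix a longest common subsequence $C$ of $A$ and $B$, and set
\[
L=|C|,\qquad M=|\tworun(A,B)|,\qquad \Delta=kM-L,\qquad t=3k\Delta .
\]
Thus $\Delta$ measures how far the first candidate exceeds the ratio $1/k$. Unary strings are two-run, so every term of the sum $\Delta=\sum_{\sigma\in\Sigma}(M-\sigma(C))$ is nonnegative. Hence $\Delta\ge0$ and
\begin{equation}\label{eq:freq}
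\sigma(C)\ge M-\Delta\qquad\text{for every }\sigma\in\Sigma.
\end{equation}

\begin{definition}[Unmatched Letters]
Fix one occurrence of $C$ as a subsequence of $A$ and one as a subsequence of $B$. The letters in these occurrences are \emph{matched}, and all others are \emph{unmatched}. For $X\in\{A,B\}$ and $1\le i\le L$, let $\ell_X(i)$ and $r_X(i)$ be the numbers of unmatched letters of $X$ to the left and to the right of its $i$th matched letter.
\end{definition}

Note that $\ell_X$ is nondecreasing, $r_X$ is nonincreasing, and $\ell_X(i)+r_X(i)=n-L$. The next lemma, proved in Section~\ref{sec:exchange}, says that many unmatched letters of one string cannot come well before many unmatched letters of the other.

\begin{lemma}[Exchange]\label{lm:exchange}
Let $1\le i\le j\le L$ with $j-i\ge t$. Then $\ell_A(i)\le t$ or $r_B(j)\le t$. The same holds with $A$ and $B$ interchanged.
\end{lemma}

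Applying it twice, we find an end at which the inputs nearly agree.

\begin{lemma}[Close Ends]\label{lm:ends}
Let $h$ be an integer with $t<h\le L/4$. Then the length-$h$ prefixes of $A$ and $B$, or their length-$h$ suffixes, have a common subsequence of length $h-t$.
\end{lemma}

\begin{proof}
If $\ell_A(h)\le t$ and $\ell_B(h)\le t$, then in both strings the first $h-t$ matched letters lie in the first $h$ positions, and we are done.

So assume by symmetry that $\ell_A(h)>t$. Lemma~\ref{lm:exchange} gives $r_B(2h)\le t$, and hence $r_B(3h)\le t$. We also have $r_A(3h)\le t$. Otherwise Lemma~\ref{lm:exchange}, with the strings interchanged, would give $\ell_B(2h)\le t$, and then
\begin{equation}\label{eq:count}
n-L=\ell_B(2h)+r_B(2h)\le 2t<\ell_A(h)+r_A(3h)\le n-L.
\end{equation}
Since $L\ge4h$, the last $h-t$ matched letters come after the $(3h)$th. In both strings they therefore lie in the last $h$ positions.
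\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c$ from Theorem~\ref{thm:ed} and let $\eps=1/(60ck^2)$. The calls to $\approxed$ have geometrically increasing lengths, so they take $O(n^{1+\eta})$ time in total. The other steps take $O(kn+n\log n)$ time.

If $M\ge(1/k+\eps)L$, the first candidate suffices. This includes all inputs with $L\le3$, because $M\ge\min(L,2)$. Otherwise $L\ge4$ and $\Delta<k\eps L$, so
\[
t<3k^2\eps L=\frac{L}{20c}.
\]
Let $h$ be the power of two with $L/8<h\le L/4$. Then $t<h$, so Lemma~\ref{lm:ends} applies. Suppose that its conclusion holds for the prefixes; the suffixes are symmetric.

By \eqref{eq:ed}, with probability at least $2/3$ the call to $\approxed$ on these prefixes returns at least $h-ct$ letters. After the prefixes are removed, both strings still contain $C[h+1..L]$ as a subsequence, so by \eqref{eq:unary} the call to $\bm$ returns at least $(L-h)/k$ letters. Since $k\ge2$, this candidate has length at least
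\[
h-ct+\frac{L-h}{k}\;\ge\;\frac Lk+\frac h2-ct\;>\;\frac Lk+\frac L{16}-\frac L{20}\;=\;\left(\frac1k+\frac1{80}\right)L\;\ge\;\left(\frac1k+\eps\right)L.\qedhere
\]
\end{proof}

Any truly subquadratic algorithm that outputs a constant-factor approximate edit sequence can replace Theorem~\ref{thm:ed} in this proof. For example, Gorbachev's algorithm \cite{Gor26} has ratio $3$ when substitutions are allowed, so it gives $c=6$ and a $1/k+1/(360k^2)$ approximation in $\widetilde O(n^{11/6})$ time.

\section{Proof of Lemma~\ref{lm:exchange}}
\label{sec:exchange}

The unmatched letters let us cut $A$ and $B$ at different points of the alignment, so that the stretch of $C$ between the cuts counts toward both runs of a two-run subsequence.

\begin{proof}[Proof of Lemma~\ref{lm:exchange}]
The setting is symmetric in $A$ and $B$, so it suffices to prove the first claim. Suppose that $\ell_A(i)>t$ and $r_B(j)>t$, and let $s=3\Delta+1$. Any collection of more than $t=3k\Delta$ letters contains $s$ copies of some symbol. In particular $C[i..j]$ does. Replace $j$ by the least index for which this is true, which cannot decrease $r_B(j)$. Write $C=PQR$ with $Q=C[i..j]$. Then there are symbols $\alpha,\beta,\gamma$, not necessarily distinct, such that
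\begin{itemize}
\item $A$ has at least $s$ unmatched copies of $\alpha$ to the left of its $i$th matched letter;
\item $B$ has at least $s$ unmatched copies of $\beta$ to the right of its $j$th matched letter;
\item $\gamma(Q)=s$, and no symbol occurs more than $s$ times in $Q$.
\end{itemize}
Consider the three two-run strings
\[
W_1=\alpha^{\alpha(PQ)}\,\beta^{\beta(QR)},\qquad
W_2=\beta^{\beta(P)}\,\gamma^{\gamma(QR)},\qquad
W_3=\gamma^{\gamma(PQ)}\,\alpha^{\alpha(R)}.
\]
Both $W_2$ and $W_3$ are subsequences of $C$, and so of $A$ and $B$. To find $W_1$ in $A$, cut just before the $i$th matched letter. The left part has at least $\alpha(P)+s\ge\alpha(PQ)$ copies of $\alpha$, and the right part has $QR$ as a subsequence. To find $W_1$ in $B$, cut just after the $j$th matched letter. The left part has $PQ$ as a subsequence, and the right part has at least $s+\beta(R)\ge\beta(QR)$ copies of $\beta$.

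Each of the three strings therefore has length at most $M$. Adding their lengths and applying \eqref{eq:freq} gives
\[
3M\;\ge\;|W_1|+|W_2|+|W_3|\;=\;\alpha(C)+\beta(C)+\gamma(C)+\gamma(Q)\;\ge\;3(M-\Delta)+s\;=\;3M+1,
\]
a contradiction.
\end{proof}

\begin{remark}[Input Lengths]\label{rem:lengths}
The analysis uses $|A|=|B|$ only to reach the contradiction in \eqref{eq:count}. Suppose instead that the lengths are arbitrary but both at least $(1+\rho)L$ for a constant $\rho>0$, and let $h$ range up to the shorter length. With $\eps=\min\{1/(60c),\rho/6\}/k^2$ the proof has $2t<\rho L$, so the inequality $\ell_B(2h)+r_B(2h)\le2t$ is again impossible. The same algorithm thus gives a $1/k+\eps$ approximation. This recovers the lemma on imbalanced binary strings of different lengths proved in \cite[Section 4]{AV21}, whose hypotheses force $L$ to be at most $1-2\rho$ times the shorter length.
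\end{remark}

\section{Open Problems}

By Remark~\ref{rem:lengths}, the only inputs of unequal length that our argument misses are those in which almost all of the shorter string is a subsequence of the longer. He and Li \cite{HL23} handle these by classifying oscillation patterns. A short proof for this regime would simplify their theorem as well. Through the alphabet reduction of \cite{AV21}, it would also give a simple route to the ratio $1/k+\Omega(1/k)$ that follows from their work, whereas our analysis gives $1/k+\Omega(1/k^2)$.

Apart from the calls to $\approxed$, our algorithm is elementary and deterministic. Those calls need only recover most of the letters of two equal-length strings whose edit distance is a small constant fraction of their length. We do not know whether the ratio $1/k$ can be beaten as simply without an edit distance algorithm.

\begin{thebibliography}{99}

\bibitem{ABW15}
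A.~Abboud, A.~Backurs, and V.~Vassilevska Williams.
Tight hardness results for LCS and other sequence similarity measures.
In \emph{FOCS}, 2015.

\bibitem{Akmal21}
S.~Akmal.
\emph{Longest Common Subsequence Over Constant-Sized Alphabets: Beating the Naive Approximation Ratio}.
Master's thesis, MIT, 2021.

\bibitem{AV21}
S.~Akmal and V.~Vassilevska Williams.
Improved approximation for longest common subsequence over small alphabets.
In \emph{ICALP}, 2021. arXiv:2105.03028.

\bibitem{AN20}
A.~Andoni and N.~S. Nosatzki.
Edit distance in near-linear time: it's a constant factor.
In \emph{FOCS}, 2020. arXiv:2005.07678.

\bibitem{BK15}
K.~Bringmann and M.~K\"unnemann.
Quadratic conditional lower bounds for string problems and dynamic time warping.
In \emph{FOCS}, 2015.

\bibitem{CDGKS18}
D.~Chakraborty, D.~Das, E.~Goldenberg, M.~Kouck\'y, and M.~Saks.
Approximating edit distance within constant factor in truly sub-quadratic time.
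In \emph{FOCS}, 2018.

\bibitem{CGKK18}
M.~Charikar, O.~Geri, M.~P. Kim, and W.~Kuszmaul.
On estimating edit distance: alignment, dimension reduction, and embeddings.
In \emph{ICALP}, 2018. arXiv:1804.09907.

\bibitem{Gor26}
E.~Gorbachev.
Factor three approximation for edit distance.
arXiv:2610.01311, 2026.

\bibitem{GHL21}
V.~Guruswami, X.~He, and R.~Li.
The zero-rate threshold for adversarial bit-deletions is less than $1/2$.
In \emph{FOCS}, 2021. arXiv:2106.05250.

\bibitem{HL23}
X.~He and R.~Li.
Approximating binary longest common subsequence in almost-linear time.
In \emph{STOC}, 2023. arXiv:2211.16660.

\bibitem{MR26}
X.~Mao and A.~Rubinstein.
Approximation schemes for edit distance and LCS in quasi-strongly subquadratic time.
arXiv:2603.29702, 2026.

\bibitem{OpenAI26}
OpenAI.
An almost-linear approximation scheme for edit distance.
Preprint, \url{https://github.com/openai/math}, September 2026.

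\bibitem{RS20}
A.~Rubinstein and Z.~Song.
Reducing approximate longest common subsequence to approximate edit distance.
In \emph{SODA}, 2020. arXiv:1904.05451.

\end{thebibliography}

\end{document}
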